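\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pa}{\mathcal P_{\rm a}}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Totally robust parallel-in-time preconditioners\\ for optimal control of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the all-at-once saddle point system of distributed optimal control of the wave equation, with $n$ time steps and $m$ spatial unknowns. Hon, Dong, and Serra-Capizzano asked for a parallel-in-time preconditioner whose convergence rate is independent of all parameters of this problem. We construct two, both symmetric positive definite. The first uses sine transforms in time and one round of $3n-1$ independent shifted spatial solves. It places the whole spectrum in $[-\frac32,-\frac18]\cup[\frac1{40},2]$ and tolerates inexact solves. The second uses $\nu+2$ rounds of at most $4n$ solves. It makes all but $2m$ eigenvalues equal to $\pm1$ and puts the others within $6\cdot0.52^\nu$ of $\pm1$. For $\nu=4$ this already improves on the bounds known for the ideal preconditioner. The results hold for every time step, time horizon, regularization parameter, and symmetric positive semidefinite spatial matrix. We also show that the earlier circulant and Tau preconditioners have unbounded condition numbers, and we identify the spectral distribution of the system when $m$ grows with $n$.
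\end{abstract}

\section{Introduction}

Optimal control of hyperbolic equations is a classical subject \cite{Lions}. This work concerns the linear algebra of the tracking problem
\[
\min_{y,u}\ \tfrac12\|y-y_{\rm d}\|^2_{L^2(\Omega\times(0,T))}+\tfrac\gamma2\|u\|^2_{L^2(\Omega\times(0,T))}
\quad\text{subject to}\quad y_{tt}-\Delta y=f+u,
\]
where $\gamma>0$, the state vanishes on $\partial\Omega$, and $y(\cdot,0)$ and $y_t(\cdot,0)$ are given. We eliminate the control and apply the implicit leap-frog scheme of \cite{LLX} with $n\ge2$ steps of length $\tau=T/n$. After the scaling used in \cite{HDS}, the states $y_1,\dots,y_n\in\mathbb R^m$ and the adjoint states $p_0,\dots,p_{n-1}\in\mathbb R^m$ solve
\begin{equation}\label{eq:A}
\A\mathbf x=\mathbf b,\qquad
\A=\begin{bmatrix}\alpha\check I\otimes I_m&\T^T\\ \T&-\alpha\hat I\otimes I_m\end{bmatrix},\qquad
\T=(I_n+Z^2)\otimes L-2Z\otimes I_m .
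\end{equation}
Here $Z$ is the lower shift matrix of order $n$, and
\[
\alpha=\frac{\tau^2}{\sqrt\gamma},\qquad L=I_m+\frac{\tau^2}2K,\qquad
\check I=\diag(1,\dots,1,\tfrac12),\qquad \hat I=\diag(\tfrac12,1,\dots,1).
\]
The matrix $K$ discretizes $-\Delta$. We assume only that it is real symmetric positive semidefinite.

Hon, Dong, and Serra-Capizzano \cite{HDS} proposed to solve \eqref{eq:A} by the minimal residual (MINRES) method with a symmetric positive definite (SPD) preconditioner. For their ideal preconditioner
\[
|\mathcal H|=\diag\big((\T^T\T+\alpha^2I)^{1/2},\,(\T\T^T+\alpha^2I)^{1/2}\big)
\]
they proved that at most $4m$ eigenvalues of $|\mathcal H|^{-1}\A$ differ from $\pm1$, and that all lie in $(-\frac32,-\frac12)\cup(\frac12,\frac32)$. Since $|\mathcal H|$ is expensive to invert, they approximated it by parallel-in-time (PinT) preconditioners $\PP_S$ and $\PP_G$, of circulant and Tau type. Their main preconditioning theorems give clusters at $\pm1$, with $O(m)$ outliers whose position is not controlled. Both preconditioners need a fast diagonalization of $K$. Two variants $\widetilde\PP_S$ and $\widetilde\PP_G$ avoid this need, but have no convergence theory. The paper leaves two problems open: to find a PinT preconditioner that is \emph{totally robust}, meaning that its convergence rate is independent of all parameters, and to treat the case $m=m(n)$.

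We solve both problems. To describe the cost, we call a linear system with matrix $c_1L+c_2I_m$, $c_1,c_2\in\mathbb C$, a \emph{shifted solve}. A set of mutually independent shifted solves is a \emph{round}. Define $a_0>0$ by $\cosh(2na_0)=5$. For $\ell\ge1$ and $1\le j\le2n-1$, put
\begin{equation}\label{eq:defs}
\begin{gathered}
\beta_0^2=4(\ell^2\sinh^2a_0-\tanh^2a_0),\qquad \beta^2=\alpha^2+\beta_0^2,\qquad \theta_j=\frac{j\pi}{2n},\\
g_j=2\ell\cos\theta_j-2,\qquad \Phi_j=\frac1{g_j^2+\beta^2},\qquad
\Psi=\frac2n\sum_{j\ \rm odd}\Phi_j .
\end{gathered}
\end{equation}
The numbers $\beta_0$ and $\beta$ are taken positive. Since $\beta^2$, $\Phi_j$, and $\Psi$ are rational functions of $\ell$, they can be evaluated at $L$. Let $\mathbf s_j=n^{-1/2}(\sin i\theta_j)_{i=1}^n$, and let $\T'$ consist of the last $n-1$ block rows of $\T$. With the unknowns grouped as $(y;\,p_0;\,p_1,\dots,p_{n-1})$, our first preconditioner is given by
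\begin{equation}\label{eq:Pa}
\Pa^{-1}=\mathcal C\,\diag\Big(\alpha\sum_{j=1}^{2n-1}\mathbf s_j\mathbf s_j^T\otimes\Phi_j(L),\ \frac1\alpha(\beta^2\Psi)(L),\ \frac1\alpha I\Big)\,\mathcal C^T,\qquad
\mathcal C=\begin{bmatrix}I&0&0\\0&I&0\\ \alpha^{-1}\T'&0&I\end{bmatrix}.
\end{equation}
It takes one round, and the spectrum of $\Pa^{-1}\A$ lies in $[-\frac32,-\frac18]\cup[\frac1{40},2]$ for all $n,m,T,\gamma,K$ (Theorem~\ref{thm:a}).

Our second preconditioner $\PP_\nu$ eliminates the interior time levels exactly and takes $\nu+2$ rounds. At most $2m$ eigenvalues of $\PP_\nu^{-1}\A$ differ from $\pm1$, and they converge to $\pm1$ geometrically in $\nu$, uniformly in all parameters (Theorem~\ref{thm:nu}). For $\nu=4$ they are within $0.44$ of $\pm1$. Thus a PinT preconditioner satisfies sharper bounds than those proved in \cite{HDS} for $|\mathcal H|$. Neither construction uses the eigenvectors of $K$ or bounds on its eigenvalues.

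The other solvers closest to ours are the block circulant preconditioner of Wu and Liu \cite{WL} and the matching Schur complement preconditioner of Liu and Pearson \cite{LP}. In the tests of \cite{HDS}, the iteration counts of both grow under mesh refinement for some values of $\gamma$. Robustness in $\gamma$ was obtained in \cite{BSZ} by operator preconditioning for a space-time formulation, and robust solvers under a coupling of $\gamma$ to the mesh size were given in \cite{LLSY}. A PinT method for wave control with a terminal cost appears in \cite{KT}. For \emph{parabolic} control, parameter-independent PinT convergence is known \cite{BSM,HFL,FH}. The argument of \cite{FH} uses that the time-stepping operator has a positive semidefinite symmetric part, which fails for $\T$. We are not aware of an earlier totally robust PinT preconditioner for \eqref{eq:A}.

Several of our tools are classical. They are the correction of a fast solver on an interface \cite{BDGG}, the additive Schwarz and Neumann--Neumann ideas \cite{TW}, and SPD preconditioners obtained by changing signs in a block factorization \cite{GMPS}. Sine transforms in time for \eqref{eq:A} were used in \cite{HDS}. The new ingredients are the regularization $\beta_0$, which removes the temporal resonances at the price of a factor of at most three, and explicit rational approximations of the interface operator that are uniform in all parameters.

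Section~\ref{sec:prelim} collects the required identities and estimates. Section~\ref{sec:main} contains the distribution result, the analysis of the preconditioners, and their implementation.

\section{Preliminaries}\label{sec:prelim}

For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Coordinate vectors are denoted by $e_i$. We use the following standard estimate \cite[Theorem 6.13]{ESW}. If $\PP$ is SPD and the spectrum of $\PP^{-1}\A$ lies in $[-a_1,-a_2]\cup[a_3,a_4]$, where the $a_i$ are positive and $a_1-a_2=a_4-a_3$, then the MINRES residuals satisfy
\begin{equation}\label{eq:minres}
\|\mathbf r_{2k}\|_{\PP^{-1}}\le2\left(\frac{\sqrt{a_1a_4}-\sqrt{a_2a_3}}{\sqrt{a_1a_4}+\sqrt{a_2a_3}}\right)^k\|\mathbf r_0\|_{\PP^{-1}} .
\end{equation}

\subsection{Reduction to one spatial mode}

The $m\times m$ blocks of $\A$ and of its preconditioners are functions of $L$. An orthogonal diagonalization of $L$ therefore splits these matrices into $m$ copies of the case $m=1$, in which $L$ is a number $\ell\ge1$. We work with one such mode, and write $B$ and $B'$ for $\T$ and $\T'$.

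For $b>0$, let $A_b$ be the matrix $\A$ of this mode with $\alpha$ replaced by $b$. Let $G={\rm tridiag}(\ell,-2,\ell)$ have order $n-1$, and put $F_b=G^2+b^2I$. The eigenvalues of $G$ are the $g_j$ with $j$ even, and its eigenvectors are the corresponding sine vectors. In the ordering $(y_1,\dots,y_{n-1},p_1,\dots,p_{n-1};\,y_n,p_0)$,
\begin{equation}\label{eq:block}
A_b=\begin{bmatrix}D_b&E\\E^T&\diag(\frac b2,-\frac b2)\end{bmatrix},\qquad
D_b=\begin{bmatrix}bI&G\\G&-bI\end{bmatrix},\qquad
E=\begin{bmatrix}0&\ell e_1\\ \ell e_{n-1}&0\end{bmatrix}.
\end{equation}
We have $D_b^2=\diag(F_b,F_b)$ and $(F_b^{-1})_{11}=(F_b^{-1})_{n-1,n-1}$. Hence the Schur complement of $D_b$ is
\begin{equation}\label{eq:Sigma}
\Sigma_b=\begin{bmatrix}\xi_b&\eta_b\\ \eta_b&-\xi_b\end{bmatrix},\qquad
\xi_b=\frac b2+b\ell^2(F_b^{-1})_{11},\qquad \eta_b=-\ell^2(GF_b^{-1})_{1,n-1}.
\end{equation}
We also need, for $b\ge0$ and with $w=\ell e_1\in\mathbb R^n$, the matrices
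\[
V_b=B'^TB'+b^2\check I,\qquad Q_b=V_b+2ww^T=B^T\hat I^{-1}B+b^2\check I .
\]
Since $B'=[\,G\ \ \ell e_{n-1}]$, their leading principal submatrices of order $n-1$ are $F_b$ and $Q_b'=F_b+2\ell^2e_1e_1^T$. For $b>0$, the Schur complement of $F_b$ in $V_b$ is
\begin{equation}\label{eq:schurV}
\ell^2+\tfrac12b^2-\ell^2(GF_b^{-1}G)_{n-1,n-1}=b\,\xi_b .
\end{equation}

\subsection{Matrix analysis}

The cosine maps $\{\phi-\ii a:0<\phi<\frac\pi2,\ a>0\}$ bijectively onto the open first quadrant. So for $b>0$ there is a unique $\vartheta=\phi-\ii a$ in this set with $2\ell\cos\vartheta=2+\ii b$. Put
\begin{gather*}
u=\tan\phi,\quad v=\tanh a,\quad s=\sin n\phi,\quad c=\cos n\phi,\quad S=\sinh na,\quad C=\cosh na,\\
\zeta=\ell\sin\vartheta\cot n\vartheta,\qquad \Lambda(b)=\frac{u^2C^2+v^2c^2}{u^2+v^2}.
\end{gather*}

\begin{lemma}\label{lem:closed}
For all $\ell\ge1$ and $b>0$ the following hold.
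\begin{enumerate}
\item[(a)] $u>v$, $\ b^2=4(\ell^2\sinh^2a-\tanh^2a)$, and $a$ increases with $b$.
\item[(b)] $\displaystyle\zeta=\frac{(u-\ii v)(sc+\ii SC)}{s^2+S^2}$, $\quad\xi_b=\im\zeta$, \ and \ $\displaystyle\frac{\xi_b^2+\eta_b^2}{|\zeta|^2}=\frac{\Lambda(b)}{c^2+S^2}$.
\item[(c)] $\det Q_b=2(\xi_b^2+\eta_b^2)\det F_b=2\ell^{2n}\Lambda(b)$, \ and \ $\det Q_b'=2b^{-1}\xi_b\det F_b$.
\item[(d)] $\displaystyle\prod_{j\ \rm odd}(g_j^2+b^2)=4\ell^{2n}(c^2+S^2)$, \ and \ $\displaystyle\frac2n\sum_{j\ \rm odd}\frac b{g_j^2+b^2}=\frac{\xi_b}{|\zeta|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation for $\vartheta$ reads $\ell\cos\phi\cosh a=1$ and $2\ell\sin\phi\sinh a=b$. Thus $\ell\sin\vartheta=u-\ii v$, and
\[
u^2-v^2=\re(\ell^2-\ell^2\cos^2\vartheta)=\ell^2-1+b^2/4>0 .
\]
Eliminating $\phi$ gives $b^2=4\sinh^2a\,(\ell^2-\sech^2a)$, which increases with $a$. This proves (a).

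Next, $\sin n\vartheta=sC-\ii cS$ and $\cos n\vartheta=cC+\ii sS$ have squared moduli $s^2+S^2$ and $c^2+S^2$. The formula for $\zeta$ follows. Since $G-\ii bI=\ell\,{\rm tridiag}(1,-2\cos\vartheta,1)$, we have
\[
\ell^2\big((G-\ii bI)^{-1}\big)_{i,n-1}=-\ell\,\frac{\sin i\vartheta}{\sin n\vartheta},\qquad 1\le i\le n-1 .
\]
Use $(G-\ii bI)^{-1}=(G+\ii bI)F_b^{-1}$ and take $i=n-1$ and $i=1$. This gives
\[
\xi_b=\im\zeta=\frac{uSC-vsc}{s^2+S^2},\qquad
\eta_b=\re\frac{\ell\sin\vartheta}{\sin n\vartheta}=\frac{usC+vcS}{s^2+S^2}.
\]
Hence $\xi_b^2+\eta_b^2=(u^2C^2+v^2c^2)/(s^2+S^2)$. Together with $|\zeta|^2=(u^2+v^2)(c^2+S^2)/(s^2+S^2)$, this proves (b).

Eliminating $p$ gives $|\det A_b|=\frac12\det Q_b$, while \eqref{eq:block} gives $|\det A_b|=(\xi_b^2+\eta_b^2)\det F_b$. Moreover,
\[
\det F_b=|\det(G-\ii bI)|^2=\ell^{2n-2}\Big|\frac{\sin n\vartheta}{\sin\vartheta}\Big|^2=\ell^{2n}\,\frac{s^2+S^2}{u^2+v^2}.
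\]
Also $\det Q_b'=(1+2\ell^2(F_b^{-1})_{11})\det F_b$. This proves (c).

Finally, $g_j-\ii b=2\ell(\cos\theta_j-\cos\vartheta)$, and the $\cos\theta_j$ with $j$ odd are the zeros of the Chebyshev polynomial of degree $n$. This polynomial and its logarithmic derivative give
\[
\prod_{j\ \rm odd}(g_j-\ii b)=2(-\ell)^n\cos n\vartheta,\qquad \frac2n\sum_{j\ \rm odd}\frac1{g_j-\ii b}=-\frac1\zeta .
\]
Taking the squared modulus of the first identity and the imaginary part of the second proves (d).
\end{proof}

The next lemma explains the choice of $\beta$. Part (a) says that replacing $\alpha$ by $\beta$ changes the problem by a bounded amount. Parts (b) and (c) say that, after this replacement, the interface quantities can be read off from the $\Phi_j$.

\begin{lemma}\label{lem:reg}
For all $\ell\ge1$, $\alpha>0$, and $n\ge2$ the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle1\le\frac{\det Q_\beta}{\det Q_\alpha}\le3$, $\quad\displaystyle1\le\frac{\det Q'_\beta}{\det Q'_\alpha}\le3$, \ and \ $\beta_0^2\check I\preceq\frac23Q_\beta$.
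\item[(b)] $\frac3{10}\le\beta\xi_\beta\Psi\le1$.
\item[(c)] The number $\displaystyle\Xi:=\frac{\beta\Psi(\xi_\beta^2+\eta_\beta^2)}{\xi_\beta}$ equals $\displaystyle2\det Q_\beta\prod_{j\ \rm odd}\Phi_j$ and lies in $[\frac12,\frac32]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $Q_0$ is SPD with determinant $2\ell^{2n}$. Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $Q_0^{-1}\check I$. By Lemma~\ref{lem:closed}(c), $\Lambda(b)=\prod_i(1+b^2\lambda_i)$. For $b=\beta_0$, Lemma~\ref{lem:closed}(a) gives $a=a_0$, so
\begin{equation}\label{eq:three}
\prod_i(1+\beta_0^2\lambda_i)=\Lambda(\beta_0)\le\cosh^2na_0=3 .
\end{equation}
The first claim follows from $1+\alpha^2\lambda_i\le1+\beta^2\lambda_i\le(1+\alpha^2\lambda_i)(1+\beta_0^2\lambda_i)$. By the Courant--Fischer theorem, the $i$th largest eigenvalue of $(Q_0')^{-1}$ is at most $\lambda_i$, so the same argument gives the second claim. From \eqref{eq:three} we also get $\beta_0^2\lambda_1\le2$. Therefore $Q_\beta\succeq Q_0+\beta_0^2\check I\succeq\frac32\beta_0^2\check I$.

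(b) Take $b=\beta\ge\beta_0$. Then $a\ge a_0$, so $2SC=\sinh2na\ge\sqrt{24}$. By Lemma~\ref{lem:closed}(b) and $u>v$,
\[
\Big|\arg\zeta-\frac\pi2\Big|\le\frac\pi4+\arctan\frac1{\sqrt{24}} .
\]
By Lemma~\ref{lem:closed}(d), $\beta\xi_\beta\Psi=\sin^2(\arg\zeta)$. This is at most $1$ and at least $\frac12(1-2\sqrt{24}/25)>\frac3{10}$.

(c) By Lemma~\ref{lem:closed}(b)--(d) with $b=\beta$, both expressions equal $\Lambda(\beta)/(c^2+S^2)$. Now use $\frac12C^2\le\Lambda(\beta)\le C^2$, $\ S^2\le c^2+S^2\le C^2$, and $C^2/S^2\le\coth^2na_0=\frac32$.
\end{proof}

\section{Main results}\label{sec:main}

We first determine the spectral distribution of $\A$ with no restriction on $m$. We then analyze the preconditioners and describe how to apply them.

\subsection{Asymptotic spectral distribution for $m=m(n)$}

We use the notation of \cite{GS}. For symmetric matrices $X_n$ and a measurable real function $\kappa$ on a set $\Theta$ of finite positive measure, $\{X_n\}_n\sim_\lambda\kappa$ means the following. For each $F\in C_c(\mathbb R)$, the mean of $F$ over the eigenvalues of $X_n$ tends to the mean of $F\circ\kappa$ over $\Theta$. For a diagonal matrix-valued symbol one also averages over its diagonal entries.

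\begin{theorem}\label{thm:dist}
Let $\ell_1,\dots,\ell_m$ be the eigenvalues of $L$. Let $N(x)$ count the eigenvalues of $\A$ not exceeding $x$, and let $N_0(x)$ be the same count for the numbers
\[
\pm\sqrt{\alpha^2+4\big(\ell_i\cos(j\pi/n)-1\big)^2},\qquad1\le i\le m,\quad1\le j\le n-1 .
\]
Then $0\le N(x)-N_0(x)\le2m$ for all real $x$. Consequently, if $m=m(n)$, $\alpha\to\alpha_\infty<\infty$, and $\{L\}_n\sim_\lambda\kappa$ on $\Theta$, then
\[
\{\A\}_n\sim_\lambda\diag(\chi,-\chi)\ \text{ on }\Theta\times[0,\pi],\qquad
\chi(x,\theta)=\sqrt{\alpha_\infty^2+4(\kappa(x)\cos\theta-1)^2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:block}, the listed numbers are the eigenvalues of a principal submatrix of $\A$ of order $2mn-2m$. Cauchy's interlacing theorem gives the first claim. Hence the two normalized counting functions differ by $O(1/n)$, uniformly in $x$ and $m$.

The empirical measure of the pairs $(\ell_i,j\pi/n)$ is a product of two probability measures, each of which converges weakly. The maps $(\ell,\theta)\mapsto\pm(\alpha^2+4(\ell\cos\theta-1)^2)^{1/2}$ are continuous and converge uniformly as $\alpha\to\alpha_\infty$. The second claim follows.
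\end{proof}

For example, centered differences in one dimension, with mesh size $h$ and $\tau/h\to\varrho$, give $\kappa(x)=1+\varrho^2(1-\cos x)$ on $[0,\pi]$.

\subsection{Preconditioning}

\subsubsection{Circulant and Tau preconditioners}

Let $J$ be ${\rm tridiag}(-1,2,-1)$ of order $n$ in the Tau case, and the circulant with the same stencil in the circulant case. On the mode $\ell$, each preconditioner of \cite{HDS} has the form $\diag(\Pi,\Pi)$, with
\[
\Pi=\big((\ell J-2(\ell-1)I)^2+\alpha^2I\big)^{1/2}\qquad\text{or}\qquad\Pi=(J^2+\alpha^2I)^{1/2}+(\ell-1)|2I-J| .
\]
The first formula gives $\PP_G$ and $\PP_S$, and the second gives $\widetilde\PP_G$ and $\widetilde\PP_S$. None of the four admits uniform eigenvalue bounds.

\begin{proposition}\label{prop:neg}
Fix $T$ and $\gamma$, and suppose that the smallest eigenvalue of $K$ stays bounded as $n\to\infty$. For each $\PP\in\{\PP_S,\PP_G,\widetilde\PP_S,\widetilde\PP_G\}$, the ratio of the largest to the smallest eigenvalue modulus of $\PP^{-1}\A$ is at least a positive constant times $\sqrt n$.
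\end{proposition}

\begin{proof}
Restrict to the lowest mode. There $\ell-1=O(n^{-2})$, and $\alpha$ is a constant times $n^{-2}$. In all four cases $\Pi\succeq\alpha I$, $\ \Pi\succeq J-2(\ell-1)I$, and $\|\Pi\|_2=O(1)$. Since $\|A_\alpha\|_2\ge1$, the largest modulus is bounded below by a positive constant.

Now take $\mathbf x=(y,0)$ with $y_i=(i/n)^2$. Every entry of $A_\alpha\mathbf x$ is $O(n^{-2})$, so
\[
\|A_\alpha\mathbf x\|_{\PP^{-1}}^2\le\alpha^{-1}\|A_\alpha\mathbf x\|_2^2=O(1/n).
\]
On the other hand, $\|\mathbf x\|_\PP^2\ge(y_n-y_1)^2-2(\ell-1)n=1-O(1/n)$. The smallest modulus is at most $\|A_\alpha\mathbf x\|_{\PP^{-1}}/\|\mathbf x\|_\PP=O(n^{-1/2})$.
\end{proof}

A few outliers may only delay MINRES, so this does not conflict with the moderate iteration counts reported in \cite{HDS} for $\widetilde\PP_G$.

\subsubsection{Additive preconditioner}

On one mode, the first two blocks in \eqref{eq:Pa} are $\alpha\widehat V^{-1}$ and $(\alpha\widehat\omega)^{-1}$, where
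\[
\widehat V^{-1}=\sum_{j=1}^{2n-1}\Phi_j\mathbf s_j\mathbf s_j^T,\qquad\widehat\omega=\frac1{\beta^2\Psi}.
\]
They approximate $V_\beta$ and the number $\omega=\frac12+w^TV_\beta^{-1}w$, in the following sense.

\begin{lemma}\label{lem:equiv}
We have $V_\beta\preceq\widehat V\preceq\frac{25}2V_\beta$ and $\widehat V^{-1}\succeq\frac12\diag(F_\beta^{-1},0)$. Moreover,
\[
\tfrac12\widehat\omega\le\omega\le\tfrac32\widehat\omega,\qquad\tfrac3{10}\widehat\omega\le\xi_\beta/\beta\le\widehat\omega,\qquad\widehat\omega\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
For even $j$, the last entry of $\mathbf s_j$ vanishes. The other entries of the vectors $\sqrt2\,\mathbf s_j$ form an orthonormal eigenbasis of $G$. Therefore
\[
2\sum_{j\ \rm even}\Phi_j\mathbf s_j\mathbf s_j^T=\diag(F_\beta^{-1},0).
\]
For odd $j$, the vectors $\sqrt2\,\mathbf s_j$ form an $\check I$-orthonormal basis of $\mathbb R^n$. With $\mathbf h=\ell e_{n-1}-e_n$, they are eigenvectors of the map $y\mapsto(B'y;\,2\mathbf h^Ty)$, with eigenvalues $g_j$. The squared $\check I$-norm of the image of $y$ is $\|B'y\|_2^2+2(\mathbf h^Ty)^2$. Therefore
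\[
2\sum_{j\ \rm odd}\Phi_j\mathbf s_j\mathbf s_j^T=(V_\beta+2\mathbf h\mathbf h^T)^{-1},
\]
and the $(n,n)$ entry of this matrix is $\Psi$.

By block inversion and the Sherman--Morrison formula,
\[
V_\beta^{1/2}\diag(F_\beta^{-1},0)V_\beta^{1/2}=I-\mathbf z_1\mathbf z_1^T,\qquad
V_\beta^{1/2}(V_\beta+2\mathbf h\mathbf h^T)^{-1}V_\beta^{1/2}=I-\mathbf z_2\mathbf z_2^T,
\]
where $\mathbf z_1$ is the unit vector along $V_\beta^{-1/2}e_n$ and $\|\mathbf z_2\|_2<1$. Test the second identity with $\mathbf z_1$. By \eqref{eq:schurV} and Lemma~\ref{lem:reg}(b),
\[
1-(\mathbf z_1^T\mathbf z_2)^2=\frac{\Psi}{(V_\beta^{-1})_{nn}}=\beta\xi_\beta\Psi\ge\frac3{10}.
\]
Thus $\|\mathbf z_1\mathbf z_1^T+\mathbf z_2\mathbf z_2^T\|_2\le1+|\mathbf z_1^T\mathbf z_2|<1.84$. It follows that
\[
V_\beta^{1/2}\widehat V^{-1}V_\beta^{1/2}=I-\tfrac12(\mathbf z_1\mathbf z_1^T+\mathbf z_2\mathbf z_2^T)
\]
has its spectrum in $[\frac2{25},1]$. This proves the matrix inequalities.

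By Lemma~\ref{lem:closed}(c) and \eqref{eq:schurV},
\[
\omega=\frac{\det Q_\beta}{2\det V_\beta}=\frac{\xi_\beta^2+\eta_\beta^2}{\beta\xi_\beta}=\Xi\,\widehat\omega .
\]
Also $\xi_\beta/\beta=(\beta\xi_\beta\Psi)\,\widehat\omega$, and $\xi_\beta/\beta\ge\frac12$ by \eqref{eq:Sigma}. The scalar inequalities now follow from Lemma~\ref{lem:reg}(b) and (c).
\end{proof}

\begin{theorem}\label{thm:a}
For all $n\ge2$, $m\ge1$, $T,\gamma>0$, and symmetric positive semidefinite $K$, the matrix $\Pa$ is SPD, $\|\Pa^{-1}\|_2\le4/\alpha$, and the spectrum of $\Pa^{-1}\A$ is contained in
\[
\Big[-\frac32,-\frac18\Big]\cup\Big[\frac1{40},2\Big].
\]
\end{theorem}

\begin{proof}
Positive definiteness follows from Lemma~\ref{lem:equiv}. On one mode,
\[
\mathcal C^TA_\alpha\mathcal C=\begin{bmatrix}\alpha^{-1}V_\alpha&w&0\\w^T&-\alpha/2&0\\0&0&-\alpha I\end{bmatrix},\qquad
\mathcal C^T\Pa\,\mathcal C=\diag(\alpha^{-1}\widehat V,\ \alpha\widehat\omega,\ \alpha I).
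\]
The last block gives the eigenvalue $-1$. With $x_0=\alpha p_0$, the other eigenvalues $\mu$ are those of
\begin{equation}\label{eq:eig}
V_\alpha y+w\,x_0=\mu\widehat Vy,\qquad w^Ty-\tfrac12x_0=\mu\widehat\omega\,x_0 .
\end{equation}
Note that $0\prec V_\alpha=V_\beta-\beta_0^2\check I\preceq\widehat V$.

\emph{Positive eigenvalues.} Let $\mu>0$ and $\rho=(\frac12+\mu\widehat\omega)^{-1}$. Then $y\ne0$ and
\[
\mu\,y^T\widehat Vy=y^T(V_\alpha+\rho ww^T)y .
\]
The Cauchy--Schwarz inequality gives $\mu\le1+\rho\,w^T\widehat V^{-1}w\le1+\omega/(\mu\widehat\omega)\le1+3/(2\mu)$. Hence $\mu<2$.

For the lower bound, put $V_*=V_\beta+\rho ww^T$. The Sherman--Morrison formula gives
\[
V_*^{-1}=\sigma Q_\beta^{-1}+(1-\sigma)V_\beta^{-1},\qquad\sigma=\frac\omega{\omega+\mu\widehat\omega}\ge\frac1{1+2\mu}.
\]
We have $V_\beta^{-1}\preceq(\beta_0^2\check I)^{-1}$, and $Q_\beta^{-1}\preceq\frac23(\beta_0^2\check I)^{-1}$ by Lemma~\ref{lem:reg}(a). Hence $\beta_0^2\check I\preceq(1-\frac\sigma3)V_*$, and
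\[
V_\alpha+\rho ww^T=V_*-\beta_0^2\check I\succeq\frac\sigma3V_*\succeq\frac\sigma3V_\beta\succeq\frac{2\sigma}{75}\widehat V .
\]
Thus $\mu(1+2\mu)\ge\frac2{75}$, which forces $\mu>\frac1{40}$.

\emph{Nonpositive eigenvalues.} Let $\mu=-\lambda\le0$. Then $x_0\ne0$, and eliminating $y$ from \eqref{eq:eig} gives
\[
\lambda\widehat\omega=\tfrac12+w^T(V_\alpha+\lambda\widehat V)^{-1}w .
\]
If $\lambda\ge1$, then $V_\alpha+\lambda\widehat V\succeq V_\beta$, so $\lambda\widehat\omega\le\omega\le\frac32\widehat\omega$. For any $\lambda\ge0$ we have $V_\alpha+\lambda\widehat V\preceq(1+\lambda)\widehat V$, so
\[
\lambda\widehat\omega\ge\frac12+\frac{\ell^2(F_\beta^{-1})_{11}}{2(1+\lambda)}\ge\frac{\xi_\beta/\beta}{2(1+\lambda)}\ge\frac{3\widehat\omega}{20(1+\lambda)} .
\]
Thus $\lambda(1+\lambda)\ge\frac3{20}$, which forces $\lambda>\frac18$.

\emph{Norm bound.} The first block column $\mathcal C_1$ of $\mathcal C$ satisfies
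\[
\mathcal C_1^T\mathcal C_1=I+\alpha^{-2}B'^TB'\preceq2\alpha^{-2}V_\alpha\preceq2\alpha^{-2}\widehat V .
\]
So $\|\alpha\,\mathcal C_1\widehat V^{-1}\mathcal C_1^T\|_2\le2/\alpha$. The rest of $\Pa^{-1}$ is $\diag(0,(\alpha\widehat\omega)^{-1},\alpha^{-1}I)$, of norm at most $2/\alpha$.
\end{proof}

Since \eqref{eq:Pa} is a sum of positive semidefinite terms, the spatial problems need only be solved to a fixed relative accuracy.

\begin{corollary}\label{cor:inexact}
Let $0<c_1\le1\le c_2$. In \eqref{eq:Pa}, replace each matrix $Y$ among the $\Phi_j(L)$ and the summands $(\beta^2\Phi_j)(L)$ of $(\beta^2\Psi)(L)$ by a symmetric $\widetilde Y$ with $c_1Y\preceq\widetilde Y\preceq c_2Y$. Then all eigenvalues of the preconditioned matrix have modulus in $[c_1/40,\,2c_2]$.
\end{corollary}

\begin{proof}
The resulting preconditioner $\widetilde\PP$ satisfies $c_1\Pa^{-1}\preceq\widetilde\PP^{-1}\preceq c_2\Pa^{-1}$. Hence $\widetilde\PP^{-1/2}\A\widetilde\PP^{-1/2}$ is congruent to $\Pa^{-1/2}\A\Pa^{-1/2}$ through $\Pa^{1/2}\widetilde\PP^{-1/2}$, whose singular values lie in $[\sqrt{c_1},\sqrt{c_2}]$.
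\end{proof}

\subsubsection{Substructuring preconditioner}

To obtain a tight cluster, we eliminate $D_\alpha$ exactly and approximate only $\Sigma_\alpha$. In this subsection, $D,F,\Sigma,\xi,\eta$ without a subscript refer to $b=\alpha$. Since $\Sigma^2=(\xi^2+\eta^2)I_2$, it will be enough to approximate $1/(\xi^2+\eta^2)$ and $1/\xi$. For small $\alpha$, both functions of $\ell$ can be very small at the resonances $g_j=0$ with $j$ even. We reproduce this behavior by keeping the factor $\det F$ exact. Define
\begin{equation}\label{eq:Rd}
R=\frac83\,\det F\prod_{j\ \rm odd}\Phi_j,\qquad
d=\frac{\beta^2\Psi}\alpha\,\det F\prod_{j\ \rm even}\Phi_j,\qquad
r=R\,(\xi^2+\eta^2),\qquad t=d\,\xi .
\end{equation}

\begin{lemma}\label{lem:rt}
For all $\ell\ge1$, $\alpha>0$, and $n\ge2$, we have $\frac19\le r\le1$ and $\frac1{10}\le t\le1$.
\end{lemma}

\begin{proof}
We have $\prod_{j\ \rm even}\Phi_j=1/\det F_\beta$. Lemma~\ref{lem:closed}(c) and Lemma~\ref{lem:reg}(c) then give
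\[
r=\frac23\,\Xi\,\frac{\det Q_\alpha}{\det Q_\beta},\qquad t=\beta\xi_\beta\Psi\,\frac{\det Q'_\alpha}{\det Q'_\beta}.
\]
The bounds follow from Lemma~\ref{lem:reg}.
\end{proof}

Let $\mathsf T_\nu$ be the Chebyshev polynomial of degree $\nu$. Define a number $\epsilon_\nu$ and a polynomial $q_\nu$ of degree $\nu-1$ by
\[
\epsilon_\nu=\frac1{\mathsf T_\nu(11/9)}\le2\cdot0.52^\nu,\qquad
1-xq_\nu(x)=\epsilon_\nu\mathsf T_\nu\Big(\frac{11-20x}9\Big).
\]
Then $|1-xq_\nu(x)|\le\epsilon_\nu$ on $[\frac1{10},1]$. In the ordering of \eqref{eq:block}, set
\begin{equation}\label{eq:Pnu}
\begin{gathered}
\PP_\nu^{-1}=\mathcal U\begin{bmatrix}Y&0\\0&X\end{bmatrix}\mathcal U^T,\qquad
\mathcal U=\begin{bmatrix}I&-D^{-1}E\\0&I_2\end{bmatrix},\\
Y=D^{-1}+\frac2\alpha\diag(0,I_{n-1}),\qquad
X=q_\nu(r)R\,\Sigma+2q_\nu(t)\,d\,\diag(0,1).
\end{gathered}
\end{equation}
All entries are rational functions of $\ell$. For general $m$ we substitute $L$ for $\ell$.

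\begin{theorem}\label{thm:nu}
Let $\nu\ge4$. For all $n\ge2$, $m\ge1$, $T,\gamma>0$, and symmetric positive semidefinite $K$, the matrix $\PP_\nu$ is SPD and $\|\PP_\nu^{-1}\|_2\le8/\alpha$. Moreover:
\begin{enumerate}
\item[(a)] each of $1$ and $-1$ is an eigenvalue of $\PP_\nu^{-1}\A$ of multiplicity at least $(n-1)m$;
\item[(b)] of the remaining $2m$ eigenvalues, $m$ lie in $[1-\epsilon_\nu,1+\epsilon_\nu]$ and $m$ lie in $[-1-3\epsilon_\nu,-1+3\epsilon_\nu]$;
\item[(c)] in particular, the spectrum lies in $[-1.44,-0.56]\cup[0.85,1.15]$.
\end{enumerate}
\end{theorem}

\begin{proof}
On one mode, $\mathcal U^TA_\alpha\,\mathcal U=\diag(D,\Sigma)$. So $\PP_\nu^{-1}A_\alpha$ is similar to $\diag(YD,X\Sigma)$. Put $r_\nu=rq_\nu(r)$ and $t_\nu=tq_\nu(t)$. Then
\[
YD=\begin{bmatrix}I&0\\2\alpha^{-1}G&-I\end{bmatrix},\qquad
X\Sigma=\begin{bmatrix}r_\nu&0\\2q_\nu(t)\,d\,\eta&r_\nu-2t_\nu\end{bmatrix}.
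\]
By Lemma~\ref{lem:rt}, $r_\nu$ and $t_\nu$ lie in $[1-\epsilon_\nu,1+\epsilon_\nu]$. This proves (a) and (b). Part (c) follows from $\epsilon_\nu\le\epsilon_4<0.145$.

The leading block of $Y$ is $\alpha F^{-1}$, and its Schur complement is $\alpha^{-1}I$. So $Y$ is SPD. The symmetric matrix $X$ satisfies
\[
X_{11}=q_\nu(r)R\,\xi>0,\qquad\det X=\frac{r_\nu(2t_\nu-r_\nu)}{\xi^2+\eta^2}>0 .
\]
So $X$ is SPD, and hence so is $\PP_\nu$.

Finally, let $U$ consist of the last two columns of $\mathcal U$, so that $\PP_\nu^{-1}=\diag(Y,0)+UXU^T$. We have $\|Y\|_2\le3/\alpha$. Since $D^2=\diag(F,F)$,
\[
U^TU=\big(1+\ell^2(F^{-1})_{11}\big)I_2\preceq\frac{2\xi}\alpha I_2 .
\]
The trace of $X$ is $2t_\nu/\xi$. Therefore $\|UXU^T\|_2\le4t_\nu/\alpha\le5/\alpha$.
\end{proof}

The two theorems give total robustness. The bounds on $\|\PP^{-1}\|_2$ also transfer it to the Euclidean norm, so that it does not depend on a favorable choice of norm.

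\begin{theorem}\label{thm:conv}
Apply MINRES to \eqref{eq:A} with $\PP=\Pa$, or with $\PP=\PP_\nu$ and $\nu\ge4$. Then
\[
\|\mathbf r_{2k}\|_{\PP^{-1}}\le2\varrho^k\|\mathbf r_0\|_{\PP^{-1}},\qquad
\|\mathbf x-\mathbf x_{2k}\|_2\le c_*\varrho^k\,\frac{\|\mathbf r_0\|_2}\alpha ,
\]
where $(\varrho,c_*)=(\frac{18}{19},320)$ for $\Pa$, and $(\varrho,c_*)=(3\epsilon_\nu,32)$ for $\PP_\nu$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:minres} to the intervals $[-2.1,-\frac18]$ and $[\frac1{40},2]$, for which $a_1a_4/(a_2a_3)=1344<37^2$, and to the intervals $\pm[1-3\epsilon_\nu,1+3\epsilon_\nu]$. This gives the first estimate. If $\mu_*$ is the smallest eigenvalue modulus of $\PP^{-1}\A$, then
\[
\|\mathbf x-\mathbf x_{2k}\|_2\le\|\PP^{-1}\|_2^{1/2}\mu_*^{-1}\|\mathbf r_{2k}\|_{\PP^{-1}}\le2\|\PP^{-1}\|_2\,\mu_*^{-1}\varrho^k\|\mathbf r_0\|_2 .
\]
Now use $\mu_*\ge\frac1{40}$ and $\mu_*\ge\frac12$, respectively.
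\end{proof}

The factor $1/\alpha$ is the natural scale of the problem. Indeed, $\diag(I,-I)\A$ has symmetric part at least $\frac\alpha2I$, which gives the a priori bound $\|\mathbf x-\mathbf x_0\|_2\le2\|\mathbf r_0\|_2/\alpha$.

\subsection{Implementation}

The shifts are explicit. From \eqref{eq:defs},
\[
\Phi_j^{-1}=4\big(\kappa_j\ell^2-2\ell\cos\theta_j+\kappa_*\big),\qquad
\kappa_j=\cos^2\theta_j+\sinh^2a_0,\qquad\kappa_*=\sech^2a_0+\frac{\alpha^2}4 .
\]
Since $\kappa_j\kappa_*>\cos^2\theta_j$, this quadratic has two nonreal zeros $z_j$ and $\bar z_j$. They are distinct for different $j$, because $\re(1/z_j)=\cos\theta_j/\kappa_*$. For a real vector $\mathbf v$,
\[
\Phi_j(L)\mathbf v=\frac{\im\big[(L-z_jI)^{-1}\mathbf v\big]}{4\kappa_j\im z_j},
\]
which is one shifted solve.

The product $\Pa^{-1}\mathbf v$ is computed in three steps.
\begin{enumerate}
\item Multiply by $\mathcal C^T$. Pad the $y$ part with zeros to $2n-1$ time levels and apply the discrete sine transform in time.
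\item Apply $\Phi_j(L)$ to the $j$th transformed block for every $j$, and to the $p_0$ block for odd $j$. These $3n-1$ solves form one round.
\item Transform back and keep the first $n$ levels. Sum the $p_0$ terms and multiply the sum by the quadratic polynomial $\beta^2(L)$. Scale as in \eqref{eq:Pa} and multiply by $\mathcal C$.
\end{enumerate}

For $\PP_\nu$, a solve with $D$ takes sine transforms of length $n-1$ and one round of $n-1$ solves. This is because the system with right-hand side $(\mathbf f_1,\mathbf f_2)$ is equivalent to $(G+\ii\alpha I)(y+\ii p)=\mathbf f_2+\ii\mathbf f_1$. Two solves with $D$ are needed, one before and one after the application of $X$.

To apply $X$, note that $\xi\det F$, $\eta\det F$, and $(\xi^2+\eta^2)\det F=\frac12\det Q_\alpha$ are polynomials in $\ell$. Hence the functions $R\xi$, $R\eta$, $r$, $d$, and $t$ have only simple poles, all among the $z_j$ and $\bar z_j$. For the first three functions, only odd $j$ occur. All five are bounded on $[1,\infty)$, by Lemma~\ref{lem:rt} and $\xi\ge\alpha/2$. So each has an expansion
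\[
c_0+\sum_{j=1}^{2n-1}\re\frac{c_j}{\ell-z_j},
\]
whose coefficients depend only on $n$ and $\alpha$ and are computed once. One round applies $R\Sigma$ and $d$. A further $\nu-1$ rounds apply $q_\nu(r)$ and $q_\nu(t)$ simultaneously.

In total, $\PP_\nu^{-1}$ takes $\nu+2$ rounds of at most $4n$ solves. A cluster of radius $\delta$ thus costs $O(n\log(1/\delta))$ solves. When $K$ has $O(m)$ nonzero entries, the remaining work is $O(mn\log n)$ for $\Pa$ and $O(mn(\log n+\nu))$ for $\PP_\nu$.

\begin{remark}
For finite elements, $I_m$ is replaced by a mass matrix $M$ and $K$ is the stiffness matrix. A congruence with $I_{2n}\otimes M^{-1/2}$ reduces this case to \eqref{eq:A} with $M^{-1/2}KM^{-1/2}$ in place of $K$. All eigenvalue bounds above are therefore unchanged, and the shifted solves involve linear combinations of $M$ and $K$.
\end{remark}

\section{Conclusions}

We have constructed two SPD parallel-in-time preconditioners for which MINRES converges on the wave control system at a rate independent of the meshes, the time horizon, the regularization parameter, and the spatial matrix. The first needs one round of spatial solves, which may be inexact. The second improves on the bounds known for the ideal preconditioner and makes the clusters at $\pm1$ as tight as desired, without outliers. Together with Theorem~\ref{thm:dist}, this settles the two problems posed in \cite{HDS}.

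The results are theoretical, and no numerical experiments are reported. Three points remain open.
\begin{itemize}
\item The constants in Theorem~\ref{thm:a} are not claimed to be sharp. We have not obtained an arbitrarily tight cluster from a single round with fast transforms.
\item Theorem~\ref{thm:nu} assumes exact spatial solves. We have no analogue of Corollary~\ref{cor:inexact} for $\PP_\nu$.
\item The shifted systems are complex and may be indefinite. We count each as one unit of work, and their efficient solution is a separate question.
\end{itemize}

\end{document}
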